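\documentclass[aip,cha,amsmath,amssymb,nofootinbib,onecolumn,reprint]{revtex4-2}
\usepackage{amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\Eq}[1]{(\ref{eq:#1})}
\newcommand{\Sec}[1]{\S\ref{sec:#1}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\prob}{\mathrm{prob}}

\begin{document}

\title{Sharp Bounds on Recurrence and Stickiness in Noisy Area-Preserving Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When noise of amplitude $\sigma$ is added to an area-preserving map with islands, the Poincar\'e recurrence statistic (PRS) is observed to decay as a slow power of time until an exponential cutoff. A random walk model predicts the exponent $\tfrac12$, but values measured for the Harper map are larger. We prove an explicit isoperimetric inequality for the PRS that holds for every volume-preserving map of a torus and at every time. When the map has an island, it leads to the bounds $c\,\sigma t^{-1/2}e^{-C\sigma^2t}\le P_\sigma(t)\le C\,t^{-1}e^{-c\sigma^2t}$, with constants independent of $\sigma$ and $t$. We verify the hypothesis for both parameter sets and all three noise models used by Homan and Meiss. The lower bound is attained by the Harper map itself: the duration of a visit to an island bounded by a typical KAM circle has a tail of exact order $t^{-1/2}$ up to the cutoff. Nevertheless, this exponent is not universal. We show that the possible exponents fill precisely the interval $[\tfrac12,1)$, even for smooth maps, and that $\tfrac12$ can occur only if the trapping region has finite perimeter.
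\end{abstract}

\keywords{Poincar\'e recurrence, area-preserving map, random perturbations, isoperimetric inequality}
\maketitle

\begin{quotation}
Weak noise can make a chaotic trajectory slower to return to its starting region, because it opens islands that the trajectory could not otherwise enter. This effect has been seen in many computations and is usually explained by replacing the island with a one-dimensional random walk. A real island, with its resonances, chaotic layers and satellites, is much more complicated. We establish the effect without describing this structure. The key observation is that, when long recurrences are rare, the set of long-lived initial conditions must have a sharp edge; however, noise erodes a sharp edge quickly, and this erosion produces long recurrences. Balancing the two gives a lower bound on the tail of the recurrence distribution that is valid for any incompressible dynamics. A model with infinitely many islands then shows how geometry selects the exponent of the tail.
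\end{quotation}

\section{Introduction}

Transport in a Hamiltonian system with both regular and chaotic orbits is often measured by the Poincar\'e recurrence statistic (PRS): the fraction $P(t)$ of the orbits starting in a region $\Lambda$ that have not come back after $t$ steps. For a deterministic, area-preserving map of a bounded phase space, the mean recurrence time is finite.\cite{Kac47,Meiss97} Thus a power law $P\sim t^{-\gamma}$ must have $\gamma>1$; typically one observes $\gamma\approx1.56$.

Noise of small amplitude $\sigma$ lets trajectories cross invariant circles. Karney et al\cite{Karney82} recognized the importance of the time $\sigma^{-2}$ needed to diffuse across an island, and Floriani et al\cite{Floriani95} estimated the earlier time at which noise interrupts the deterministic decay. Altmann and Kantz\cite{Altmann07} found a regime of enhanced trapping between these two times. They, and subsequently Altmann and Endler,\cite{Altmann10} modeled the motion across an island by a random walk on an interval, which gives $\gamma=\tfrac12$ followed by an exponential cutoff. Other computations give larger exponents. For the standard map, da Silva et al\cite{daSilva18} report $0.65$. For the Harper map, Homan and Meiss\cite{Homan25} find values from $0.58$ to $0.94$; they show numerically that the tail is due to the islands and illustrate the mechanism with a three-state Markov chain.

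Rigorous work has addressed related questions. For integrable flows, averaging reduces the dynamics to a diffusion on a graph,\cite{Freidlin12} and for cellular flows Hairer et al\cite{Hairer18} extended this reduction to intermediate times. For general incompressible flows and maps, decay on the diffusive time scale is tied to the existence of sufficiently regular first integrals or eigenfunctions,\cite{Berestycki05,Fannjiang04,Constantin08} and the corresponding modes have recently been computed for a mixed phase space.\cite{Amey26} These results do not give the intermediate tail of the PRS of a nonintegrable map and, as far as we know, its existence has not been proved.

In this paper we prove that this tail exists and determine which exponents it can have. Our main tool, Theorem~\ref{thm:iso}, is an inequality for arbitrary volume-preserving maps. On $\bT^2$, with Gaussian or uniform noise, it reads
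\begin{equation}\label{eq:Intro}
  |\Lambda|\,P_\sigma(t)\;\ge\;\frac{Q(t)\,\bigl(1-Q(t)\bigr)}{2(t+2)+\dfrac{2}{\sqrt3}\,\dfrac{\sqrt{t+2}}{\sigma}},
  \qquad Q(t)=1-|\Lambda|\sum_{s<t}P_\sigma(s).
\end{equation}
Here $Q(t)$ is the probability that a random point of phase space has not yet reached $\Lambda$. Thus, for $t\le\sigma^{-2}$, the PRS cannot fall below a multiple of $\sigma t^{-1/2}$ as long as a fixed fraction of phase space survives. No smoothness, mixing or integrability is assumed.

We describe the models in \Sec{Model} and check that the Harper map has KAM islands at the parameters of Ref.~\onlinecite{Homan25}. The inequality is proved in \Sec{Recurrence}. In \Sec{Stickiness} we use it to bound the PRS at all times (Theorem~\ref{thm:bounds}) and to prove the $t^{-1/2}$ law for visits to a KAM island (Theorem~\ref{thm:visit}). Finally, in \Sec{Exponents} we show that the set of possible exponents is exactly $[\tfrac12,1)$ and relate the exponent to the roughness of the trapping region (Theorems~\ref{thm:range} and~\ref{thm:model}).

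\section{Noisy Map Model}\label{sec:Model}

Let $f$ be an invertible, measurable map of $\bT^d=\bR^d/\bZ^d$ that preserves Lebesgue measure $|\cdot|$. We study the Markov chain
\begin{equation}\label{eq:Chain}
   z_{t+1}=f(z_t)+\sigma\xi_t,\qquad 0<\sigma\le1,
\end{equation}
where the $\xi_t\in\bR^d$ are independent copies of a random vector $\xi$. We assume that $\bE|\xi|^2<\infty$ and that $\xi$ has an even density that is bounded away from zero near the origin. The characteristic function $\varphi(k)=\bE e^{2\pi ik\cdot\xi}$ is then real, and there is a $\kappa\in(0,1]$ such that
\begin{equation}\label{eq:Kappa}
   1-\varphi(k)^2\ge\kappa\,\frac{4\pi^2|k|^2}{1+4\pi^2|k|^2},\qquad k\in\bR^d .
\end{equation}
Indeed, the covariance is nondegenerate, $|\varphi(k)|<1$ for $k\neq0$, and $\varphi\to0$ at infinity. If the components of $\xi$ are independent with unit variance and are either Gaussian or uniform, then $\kappa=1$. This follows from $e^{-s}\le(1+s)^{-1}$ and $(\sin s/s)^2\le(1+s^2/3)^{-1}$, respectively.

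Throughout, $c$ and $C$ are positive constants that may change from line to line. They may depend on $f$, $\Lambda$ and the law of $\xi$, but never on $\sigma$ or $t$. We write $A\asymp B$ if $cB\le A\le CB$, and $\|\cdot\|$ is the norm of $L^2(\bT^d)$.

Our main example is the Harper map $H=S_2\circ S_1$, the composition of the shears
\[
   S_1(x,y)=\Bigl(x,\;y+\frac{K}{2\pi}\sin2\pi x\Bigr),\qquad
   S_2(x,y)=\Bigl(x-\frac{L}{2\pi}\sin2\pi y,\;y\Bigr).
\]
Homan and Meiss\cite{Homan25} take $(K,L)=(0.6,4)$ or $(1,5)$, and study recurrence to
\begin{equation}\label{eq:Box}
   \Lambda=[0.32,0.64]\times[0,0.08].
\end{equation}
Their ``post hoc'' noise is \Eq{Chain} with $f=H$. Their other two models have the form $z'=S_2(S_1(z)+\sigma\xi)$. In the variable $S_2^{-1}(z)$ this is again \Eq{Chain}, with the conjugate map $f=S_2^{-1}\circ H\circ S_2$ and the region $S_2^{-1}(\Lambda)$. Since our hypotheses are preserved by this conjugacy, all three models are covered.

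\subsection{Twist Orbits}

Suppose that $f$ is an analytic, area-preserving map of $\bT^2$. We call an elliptic orbit of period $q$ a \textit{twist orbit} if its multipliers are not roots of unity of order at most four and the first Birkhoff coefficient of $f^q$ is nonzero. We will use the KAM theorem in the Whitney-smooth form of Lazutkin\cite{Lazutkin93} and P\"oschel:\cite{Poschel82}
\begin{quote}
Every neighborhood of a point on a twist orbit contains an annulus encircling that point, with $C^1$ coordinates $(\theta,I)\in\bT\times[0,1]$, such that the circles $I=\mathrm{const}$ are $f^q$-invariant for all $I$ in a compact set $\cA$ of positive measure.
\end{quote}

\begin{lemma}\label{lem:twist}
The origin is a twist orbit of $H$ whenever $K,L>0$, $KL<4$ and $KL\ne2,3$; this includes $(K,L)=(0.6,4)$. For $(K,L)=(1,5)$, $H$ has a twist orbit of period two. These orbits are disjoint from the box \Eq{Box}.
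\end{lemma}

\begin{proof}
We use the coordinates $(X,Y)=2\pi(x,y)$. In the absence of resonances of order at most four, the Birkhoff normal form provides curves of amplitude $\epsilon$ on which the map is, up to $\cO(\epsilon^4)$, a rotation by $\omega=\omega_0+\omega_2\epsilon^2$. We must show that $\omega_2\ne0$, and we find it by matching Fourier coefficients.

Near the origin, let $u_n=X_n$ and $v_n=Y_{n+1}$, so that $v_n-v_{n-1}=K\sin u_n$ and $u_n-u_{n+1}=L\sin v_n$. Set
\begin{equation}\label{eq:Ansatz}
    u_n=u(\theta+n\omega),\qquad v_n=v\bigl(\theta+(n+\tfrac12)\omega\bigr).
\end{equation}
There are no quadratic terms, so $u=\epsilon\sqrt L\cos\theta$ and $v=\epsilon\sqrt K\sin\theta$ up to $\cO(\epsilon^3)$. The product of the two equations for the first harmonic gives, through order $\epsilon^2$,
\[
    4\sin^2(\omega/2)=KL\bigl(1-\tfrac18(K+L)\epsilon^2\bigr).
\]
Thus $2\cos\omega_0=2-KL$ is nonresonant and $\omega_2\ne0$.

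Now let $(K,L)=(1,5)$. The point $(X_0,-Y_0)$ is fixed by $-H$ if $2Y_0=K\sin X_0$ and $2X_0=L\sin Y_0$. Since $H$ is odd, $H^2=(-H)^2$. The function $\tfrac52\sin(\tfrac12\sin X)$ equals $1.02\ldots$ at $X=1$ and $1.07\ldots$ at $X=1.1$, so there is a solution with $1<X_0<1.1$. Writing $a=K\cos X_0$, $b=L\cos Y_0$ and $\mu=ab$, we have
\begin{equation}\label{eq:Ranges}
   0.42<Y_0<0.446,\quad 0.45<a<0.55,\quad 4.5<b<4.57,\quad 2.02<\mu<2.52 .
\end{equation}
Along an orbit of $-H$, put $X_n=X_0+u_n$ and $Y_{n+1}=-Y_0-v_n$. To third order,
\[
   v_n+v_{n-1}=au_n-Y_0u_n^2-\tfrac16au_n^3,\qquad
   u_{n+1}+u_n=bv_n-X_0v_n^2-\tfrac16bv_n^3 .
\]
Under \Eq{Ansatz} the left sides multiply the $m$th harmonic by $c_m=2\cos(m\omega/2)$. Substitute
\[
  u=\epsilon\sqrt b\cos\theta+\epsilon^2(\hat u_0+\hat u_2\cos2\theta)+\cO(\epsilon^3),\qquad
  v=\epsilon\sqrt a\cos\theta+\epsilon^2(\hat v_0+\hat v_2\cos2\theta)+\cO(\epsilon^3).
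\]
At first order $c_1^2=\mu$, so that $c_2=\mu-2$, while $c_0=2$. At second order,
\[
   \hat u_m=-\frac{Y_0b^2+c_mX_0a}{2(c_m^2-\mu)},\qquad
   \hat v_m=-\frac{X_0a^2+c_mY_0b}{2(c_m^2-\mu)},\qquad m=0,2 .
\]
The product of the equations for the first harmonic then gives $4\cos^2(\omega/2)=\mu(1+\Theta\epsilon^2)$ through order $\epsilon^2$, where
\[
  \Theta=-\frac{Y_0}{a}(2\hat u_0+\hat u_2)-\frac{X_0}{b}(2\hat v_0+\hat v_2)-\frac{a+b}{8}
   =\frac{(2\mu-3)U+2(3\mu-2)X_0Y_0}{2(\mu-1)(4-\mu)}-\frac{a+b}{8},
\]
and $U=Y_0^2b^2/a+X_0^2a^2/b$. By \Eq{Ranges}, $U>6$, $2\mu-3>1$ and $0<2(\mu-1)(4-\mu)\le\tfrac92$. Therefore $\Theta>\tfrac43-\tfrac34>0$. Moreover, $\cos\omega_0=\mu/2-1$ lies in $(0.01,0.26)$, so neither $e^{i\omega_0}$ nor $e^{2i\omega_0}$ is a root of unity of order at most four. The twist of $H^2$ is $2\omega_2\neq0$.

Finally, both orbits lie in the strip $|x|<0.18$, which does not meet $\Lambda$.
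\end{proof}

\section{An Isoperimetric Inequality for Recurrence Times}\label{sec:Recurrence}

Let $\Lambda\subset\bT^d$ be any set of positive measure. We take $z_0$ to be uniformly distributed on $\bT^d$; the chain \Eq{Chain} is then stationary and extends to $t\in\bZ$. The \textit{Poincar\'e recurrence statistic} is
\[
    P_\sigma(t)=\prob(z_1,\ldots,z_t\notin\Lambda\,|\,z_0\in\Lambda),
\]
and $P_0$ is its deterministic counterpart. We abbreviate $p(t)=|\Lambda|P_\sigma(t)$, and define the \textit{survival function} and its integral by
\[
    w_t(z)=\prob(z_0,\ldots,z_{t-1}\notin\Lambda\,|\,z_0=z),\qquad Q(t)=\int w_t ,
\]
with $w_0=1$. If $Gw(z)=\bE\,w(z+\sigma\xi)$ is the noise operator, the Markov property gives
\begin{equation}\label{eq:Recursion}
    w_{t+1}=1_{\bT^d\setminus\Lambda}\cdot(Gw_t)\circ f,\qquad 0\le w_{t+1}\le w_t\le1 .
\end{equation}
Stationarity gives the identity that underlies Kac's lemma,\cite{Kac47}
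\begin{equation}\label{eq:Kac}
    p(t)=Q(t)-Q(t+1).
\end{equation}
Since $p$ is nonincreasing, it follows that
\begin{equation}\label{eq:Dyadic}
    Q(t)-Q(2t)\le t\,p(t)\le2\bigl[Q(\lfloor t/2\rfloor)-Q(t)\bigr].
\end{equation}

Symmetrization inequalities, like that of Peres and Sousi,\cite{Peres12} bound the total volume absorbed up to time $t$. In a mixed phase space this total, $1-Q(t)$, is dominated by the chaotic sea, and a bound on it says little about the tail. We need instead a bound on the rate of absorption at each time.

\begin{theorem}\label{thm:iso}
For every volume-preserving map $f$ of $\bT^d$, every $\Lambda$ and all $t\ge1$,
\begin{equation}\label{eq:Iso}
   |\Lambda|\,P_\sigma(t)\ge\frac{\kappa\,Q(t)\bigl(1-Q(t)\bigr)}{2(t+2)+\sigma^{-1}\sqrt{2d(t+2)/3}} .
\end{equation}
\end{theorem}

By \Eq{Kac}, both sides of \Eq{Iso} are determined by the PRS. To prove it we measure the ``boundary'' of the surviving population by the amount that is displaced by a translation $v\in\bR^d$:
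\[
    \Delta_t(v)=\int w_t(z)\bigl(1-w_t(z+v)\bigr)\,dz .
\]

\begin{lemma}\label{lem:shift}
For all $t\ge1$ and $v\in\bR^d$,
\begin{align}
   \int w_t(1-w_t)&\le2t\,p(t), \label{eq:Sharp}\\
   \tfrac12\|w_t-w_t(\cdot+v)\|^2&\le\kappa^{-1}\bigl(4+|v|^2/\sigma^2\bigr)p(t), \label{eq:Smooth}\\
   \Delta_t(v)&\le\kappa^{-1}\bigl(2t+4+|v|^2/\sigma^2\bigr)p(t). \label{eq:Shift}
\end{align}
\end{lemma}

\begin{proof}
Let $b_t(z)=\prob(z_{-t},\ldots,z_{-1}\notin\Lambda\,|\,z_0=z)$. By stationarity, $\int b_t=Q(t)$. The past and the future are independent given $z_0$, so $\int w_tb_t=Q(2t)$. Hence
\[
   \int\bigl[(1-b_t)w_t+b_t(1-w_t)\bigr]=2\bigl[Q(t)-Q(2t)\bigr]\le2t\,p(t).
\]
The integrand is a convex combination of $w_t$ and $1-w_t$, each of which is at least $w_t(1-w_t)$. This proves \Eq{Sharp}.

Since $f$ preserves volume, \Eq{Recursion} implies that $\|w_{t+1}\|\le\|Gw_t\|$. By Parseval's identity,
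\[
   \sum_{k\in\bZ^d}\bigl(1-\varphi(\sigma k)^2\bigr)|\hat w_t(k)|^2=\|w_t\|^2-\|Gw_t\|^2
   \le\int(w_t+w_{t+1})(w_t-w_{t+1})\le2p(t).
\]
The left side of \Eq{Smooth} equals $\sum_k(1-\cos2\pi k\cdot v)|\hat w_t(k)|^2$. With $s=4\pi^2\sigma^2|k|^2$, \Eq{Kappa} gives
\[
   1-\cos2\pi k\cdot v\le\min\Bigl(2,\frac{s|v|^2}{2\sigma^2}\Bigr)
   \le\Bigl(2+\frac{|v|^2}{2\sigma^2}\Bigr)\frac{s}{1+s}
   \le\Bigl(2+\frac{|v|^2}{2\sigma^2}\Bigr)\frac{1-\varphi(\sigma k)^2}{\kappa},
\]
which proves \Eq{Smooth}. Finally, $\Delta_t(v)$ is the sum of the left sides of \Eq{Sharp} and \Eq{Smooth}.
\end{proof}

When $p(t)$ is small, \Eq{Sharp} says that $w_t$ is nearly an indicator function, while \Eq{Smooth} says that it varies slowly. This competition is familiar from the theory of phase transitions\cite{Modica77} and from semigroup proofs of the isoperimetric inequality.\cite{Ledoux94} The point here is that $p(t)$ controls both terms, even though the chain is not reversible.

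\begin{proof}[Proof of Theorem~\ref{thm:iso}]
For $a_1,a_2,a_3\in[0,1]$ we have $a_1(1-a_3)\le a_1(1-a_2)+a_2(1-a_3)$, since the right side is affine in $a_2$ and the inequality holds for $a_2=0$ and $1$. Thus $\Delta_t$ is subadditive, and $\Delta_t(v)\le n\Delta_t(v/n)$ for each integer $n\ge1$. Average this over $v\in[-\tfrac12,\tfrac12]^d$. The mean of $\Delta_t(v)$ is $Q(t)(1-Q(t))$ and the mean of $|v|^2$ is $d/12$, so by \Eq{Shift}
\[
   \kappa\,Q(t)\bigl(1-Q(t)\bigr)\le\Bigl(nA+\frac Bn\Bigr)p(t),\qquad A=2(t+2),\quad B=\frac{d}{12\sigma^2}.
\]
For $n=\lceil\sqrt{B/A}\,\rceil$ the factor in parentheses is at most $A+2\sqrt{AB}$, which is the denominator in \Eq{Iso}.
\end{proof}

\section{Trapping by Islands}\label{sec:Stickiness}

To apply \Eq{Iso} we need to know that some volume survives. Following the use of Sobolev first integrals by Berestycki et al,\cite{Berestycki05} we call a nonzero function $h\in H^1(\bT^d)$ a \textit{trapping integral} if, almost everywhere,
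\[
    0\le h\le1,\qquad h\circ f=h,\qquad h=0\ \text{ on }\Lambda .
\]

A twist orbit outside the closure of $\Lambda$ always has such an integral, whatever the dynamics in the gaps between its KAM circles. Indeed, let $D_I$ be the disk enclosed by the circle with label $I$, where $I$ increases outward. Choose the annulus so small that the $q$ images of $D_1$ are disjoint from each other and from $\Lambda$. For a density point $I_0$ of $\cA$, define
\begin{equation}\label{eq:Integral}
    h_0=\int_{\cA\cap[0,I_0]}1_{D_I}\,dI,\qquad h=\sum_{j=0}^{q-1}h_0\circ f^{-j},\qquad
    \cB=\bigcup_{j=0}^{q-1}f^j(D_{I_0}).
\end{equation}
Each disk in the integral is $f^q$-invariant, so $h\circ f=h$. On the annulus $h_0=|\cA\cap[I,I_0]|$, and it is constant on either side, so $h$ is Lipschitz. Thus $h$ is a trapping integral that vanishes outside the island chain $\cB$.

\subsection{Survival in an Island}

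\begin{lemma}\label{lem:survive}
There is a constant $C_0$, depending only on the law of $\xi$, such that for every trapping integral $h$ and all $t\ge1$,
\begin{equation}\label{eq:Survive}
   \int_{\{h>0\}}w_t\;\ge\;\|h\|^2\exp\Bigl(-C_0\sigma^2t\,\frac{\|\nabla h\|^2}{\|h\|^2}\Bigr)
   \;\ge\;\|h\|^2-C_0\sigma^2t\,\|\nabla h\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
We use a change of measure in the manner of Donsker and Varadhan:\cite{Donsker75} the noise is modified so that it preserves the density $\rho=h^2$, and we estimate the cost in entropy. Let
\[
   D(s|r)=s\log(s/r)-s+r,\qquad\text{so that}\qquad 0\le D(s|r)\le(s-r)^2/r .
\]
This function is jointly convex and homogeneous of degree one, and hence subadditive. Let $g$ be the density of $\sigma\xi$ on $\bT^d$. We claim that there is a function $\pi(z,z')\ge0$, both of whose marginals equal $\rho$, with
\begin{equation}\label{eq:Cost}
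   \mathcal{H}:=\iint D\bigl(\pi(z,z')\,\big|\,\rho(z)g(z'-z)\bigr)\,dz\,dz'\le C_0\sigma^2\|\nabla h\|^2 .
\end{equation}

Given $\pi$, consider the chain with initial density $\rho/\|h\|^2$ and transition density $\pi(f(z),z')/\rho(z)$. Since $\rho\circ f=\rho$, this chain is stationary, so almost surely it stays in $\{h>0\}$. Since $\rho\le1$, the entropy of its path $(z_0,\ldots,z_{t-1})$ relative to that of \Eq{Chain} is at most $-\log\|h\|^2+t\mathcal{H}/\|h\|^2$. By Jensen's inequality, an event of probability one for the new chain has probability at least $\exp(-\text{entropy})$ for the original. This gives \Eq{Survive}.

To construct $\pi$, let $\chi$ be the uniform density on the ball of radius $r_0\sigma$, projected to $\bT^d$. By our assumption on $\xi$ there are $r_0>0$ and $a\in(0,1)$, independent of $\sigma$, such that $g_1=g-a\,\chi*\chi\ge0$. Define
\[
   \eta(z)=\int g_1(z'-z)\bigl(\rho(z)-\rho(z')\bigr)_+dz',\qquad m=a\rho+\eta ,
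\]
and note that $0\le\eta\le\rho$. With $\bar m=\chi*m$, let $\pi=\pi_1+\pi_2$, where
\[
   \pi_1=g_1(z'-z)\min\bigl(\rho(z),\rho(z')\bigr),\qquad
   \pi_2=\int\chi(z-\zeta)\chi(z'-\zeta)\frac{m(z)m(z')}{\bar m(\zeta)}\,d\zeta .
\]
Here and below $0/0=0$. Both functions are symmetric. Their marginals are $(1-a)\rho-\eta$ and $m$, which sum to $\rho$.

To estimate $\mathcal{H}$, first note that $(\rho(z)-\rho(z'))_+\le2h(z)|h(z)-h(z')|$, so that
\[
   J:=\iint g(z'-z)\frac{(\rho(z)-\rho(z'))_+^2}{\rho(z)}\,dz\,dz'\le4\sigma^2\,\bE|\xi|^2\,\|\nabla h\|^2 .
\]
By the Cauchy--Schwarz inequality, $\int\eta^2/\rho\le J$. Now use subadditivity, comparing $\pi_1$ with $\rho g_1$ and, for each $\zeta$, the integrand of $\pi_2$ with $a\rho(z)\chi(z-\zeta)\chi(z'-\zeta)$. The first comparison contributes at most $J$. In the second, the logarithm splits into $\log(m(z)/a\rho(z))+\log(m(z')/\bar m(\zeta))$. The result is
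\begin{equation}\label{eq:Split}
   \mathcal{H}\le J+\int D(m|a\rho)+\iint\chi(z-\zeta)\,D\bigl(m(z)\,|\,\bar m(\zeta)\bigr)\,dz\,d\zeta .
\end{equation}
The middle term is at most $\int\eta^2/(a\rho)\le J/a$.

For the last term we use the inequality
\begin{equation}\label{eq:Triangle}
    D(s+\eta\,|\,r)\le\frac{2\eta^2}{s}+\frac4aD(s|r),\qquad 0\le\eta\le s/a .
\end{equation}
To see this, write $D(s+\eta|r)=D(s+\eta|s)+D(s|r)+\eta\lambda$ with $\lambda=\log(s/r)$. This suffices if $\lambda\le0$. Otherwise $D(s|r)=s(\lambda-1+e^{-\lambda})\ge\tfrac13s\min(\lambda,\lambda^2)$, and we use $\eta\lambda\le\eta^2/s+s\lambda^2$ when $\lambda\le1$, and $\eta\lambda\le s\lambda/a$ when $\lambda\ge1$.

The integral $\int\chi(z-\zeta)D(m(z)|r)\,dz$ is minimized by $r=\bar m(\zeta)$, so in \Eq{Split} we may replace $\bar m$ by $a\bar\rho$, where $\bar\rho=\chi*\rho$. By \Eq{Triangle} with $s=a\rho(z)$, the last term of \Eq{Split} is then at most
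\[
    \frac{2J}{a}+4\iint\chi(z-\zeta)\,D\bigl(\rho(z)\,|\,\bar\rho(\zeta)\bigr)\,dz\,d\zeta .
\]
The logarithmic Sobolev inequality on a ball\cite{Bakry14} of radius $r_0\sigma$ states that the integral over $z$ is at most $C_d\,r_0^2\sigma^2\int\chi(z-\zeta)|\nabla h(z)|^2dz$. Integration over $\zeta$ gives \Eq{Cost}.
\end{proof}

\subsection{Bounds on the Recurrence Statistic}

\begin{theorem}\label{thm:bounds}
If $f$ has a trapping integral for $\Lambda$, then for all $0<\sigma\le1$ and $t\ge1$,
\begin{equation}\label{eq:Bounds}
    c\,\frac{\sigma}{\sqrt t}\,e^{-C\sigma^2t}\le P_\sigma(t)\le\frac Ct\,e^{-c\sigma^2t}.
\end{equation}
In particular, this holds for the Harper map with the box \Eq{Box}, for all of the parameters in Lemma~\ref{lem:twist} and for each of the three noise models. The upper bound does not require a trapping integral.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:survive} gives $Q(t)\ge ce^{-C\sigma^2t}$, and $1-Q(t)\ge|\Lambda|$. The denominator in \Eq{Iso} is at most $C\sigma^{-1}\sqrt t\,(1+\sigma\sqrt t)$, and $1+\sigma\sqrt t\le2e^{\sigma^2t}$. This proves the lower bound.

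By \Eq{Kappa}, $\varphi(\sigma k)^2\le1-\kappa\sigma^2/2$ for every nonzero $k\in\bZ^d$. For $t\ge1$, $w_t$ vanishes on $\Lambda$, so $Q(t)^2\le(1-|\Lambda|)\|w_t\|^2$. Therefore
\[
   \|w_{t+1}\|^2\le\|Gw_t\|^2\le\|w_t\|^2-\tfrac12\kappa\sigma^2\bigl(\|w_t\|^2-Q(t)^2\bigr)
   \le\bigl(1-\tfrac12\kappa|\Lambda|\sigma^2\bigr)\|w_t\|^2 .
\]
Thus $Q(t)\le Ce^{-c\sigma^2t}$, and the upper bound follows from \Eq{Dyadic}. For the Harper map, a trapping integral is given by Lemma~\ref{lem:twist} and \Eq{Integral}.
\end{proof}

The upper bound is an elementary spectral gap estimate; the substance of \Eq{Bounds} is the lower bound. Together they show that the final decay rate $\alpha$ has exact order $\sigma^2$. For comparison, the rates fitted for $(K,L)=(0.6,4)$ in Ref.~\onlinecite{Homan25} give $\alpha/\sigma^2\approx26$, $23$, $20$ and $17$ for $\sigma^2=10^{-8},\ldots,10^{-5}$. Since $Q(t)\to0$, \Eq{Kac} also gives Kac's value for the mean recurrence time, $1/|\Lambda|=39.0625$; the reported value is $39.06$.

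We can now say in what sense noise enhances stickiness, and for how long.

\begin{corollary}\label{cor:cross}
Suppose that $f$ has a trapping integral.
\begin{enumerate}
\item[(a)] For each $\tau>0$, $P_0(t)/P_\sigma(t)\to0$ as $\sigma\to0$ with $t=\lceil\tau\sigma^{-2}\rceil$.
\item[(b)] If $P_0(t)\asymp t^{-\gamma_0}$, then for small $\sigma$
\begin{align*}
   P_\sigma(t)&>P_0(t)\quad\text{when}\quad C\sigma^{-2/(2\gamma_0-1)}\le t\le c\,\sigma^{-2}\log(1/\sigma),\\
   P_\sigma(t)&<P_0(t)\quad\text{when}\quad t\ge C\sigma^{-2}\log(1/\sigma).
\end{align*}
\end{enumerate}
\end{corollary}

\begin{proof}
The identity \Eq{Kac} also holds without noise, so $P_0$ is summable. Since it is monotone, $tP_0(t)\to0$. On the other hand, \Eq{Bounds} shows that $tP_\sigma(t)$ is bounded below when $t=\lceil\tau\sigma^{-2}\rceil$. This proves (a). In (b), summability forces $\gamma_0>1$. By \Eq{Bounds}, the ratio $P_\sigma/P_0$ is at least $c\sigma t^{\gamma_0-1/2}$ for $t\le\sigma^{-2}$. For $t\ge\sigma^{-2}$ it lies between $c\sigma^{2-2\gamma_0}e^{-C\sigma^2t}$ and $C\sigma^{2-2\gamma_0}e^{-c\sigma^2t}$.
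\end{proof}

For $\gamma_0=1.56$, the enhancement begins no later than a time of order $\sigma^{-0.94}$. The onset exponents fitted for the standard and H\'enon maps are $0.93$ and $0.92$.\cite{Altmann07,Altmann10}

\subsection{Duration of a Visit to an Island Chain}

The random walk model\cite{Altmann07,Altmann10} is meant to describe a single visit to an island. For the island chain $\cB$ of \Eq{Integral}, the probability that a visit lasts at least $t$ steps is
\[
    V_\sigma(t)=\prob(z_1,\ldots,z_t\in\cB\,|\,z_0\notin\cB,\ z_1\in\cB).
\]
The prediction of the model is correct for this quantity, even though $\cB$ may contain infinitely many resonances and chaotic layers.

\begin{theorem}\label{thm:visit}
Let $f$ be an analytic, area-preserving map of $\bT^2$ with a twist orbit. For almost every $I_0\in\cA$ there are constants such that, for all $0<\sigma\le1$ and $t\ge1$,
\[
    c\,t^{-1/2}e^{-C\sigma^2t}\le V_\sigma(t)\le C\,t^{-1/2}e^{-c\sigma^2t}.
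\]
\end{theorem}

\begin{proof}
Let $I_0$ be a density point of $\cA$ and take $\Lambda=\bT^2\setminus\cB$, so that $V_\sigma(t)=p(t)/p(1)$. The function $h$ of \Eq{Integral} is a trapping integral for this $\Lambda$. By the density property, $|\cA\cap[I,I_0]|\ge c(I_0-I)$ for $0\le I\le I_0$, so the subset of $\cB$ on which $h<r$ has area at most $Cr$. The trapping integral $h_r=\min(1,h/r)$ therefore satisfies $\|h_r\|^2\ge|\cB|-Cr$ and $\|\nabla h_r\|^2\le C/r$. Since $Q(1)=|\cB|$, \Eq{Kac} and Lemma~\ref{lem:survive} give
\[
    t\,p(t)\le Q(1)-Q(t+1)\le Cr+C\sigma^2t/r .
\]
Choosing $r=\sigma\sqrt t$, we obtain $p(t)\le C\sigma t^{-1/2}$. Use this for $t\le\sigma^{-2}$, and use \Eq{Bounds} for larger $t$, where $t^{-1}\le\sigma t^{-1/2}$. Together with the lower bound in \Eq{Bounds}, this yields
\[
    c\,\sigma t^{-1/2}e^{-C\sigma^2t}\le p(t)\le C\sigma t^{-1/2}e^{-c\sigma^2t}.
\]
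In particular $p(1)\asymp\sigma$, and the result follows.
\end{proof}

The last display shows that, for $t\le\sigma^{-2}$, the Harper map attains the lower bounds \Eq{Iso} and \Eq{Bounds} up to a constant factor.

\subsection{Higher Dimensions}

The invariant tori of a symplectic map in four or more dimensions do not separate phase space, and there is no reason to expect a trapping integral. Since \Eq{Iso} requires only survival, the tail is present nevertheless.

\begin{corollary}\label{cor:high}
Let $f$ be a $C^\infty$ symplectic map of $\bT^d$ with a nonresonant elliptic fixed point outside the closure of $\Lambda$. For each $\epsilon>0$ and all sufficiently small $\sigma$,
\[
    P_\sigma(t)\ge\sigma^{1+\epsilon}t^{-1/2},\qquad 1\le t\le\sigma^{-2+\epsilon}.
\]
\end{corollary}

\begin{proof}
Place the fixed point at $z=0$. For any $N$, the sum of the actions in a Birkhoff normal form of sufficiently high order is a smooth function $F\asymp|z|^2$ with $F\circ f-F=\cO(|z|^{N+2})$. Let $\psi=\psi_0(F/r^2)$, where $\psi_0$ is a smooth cutoff with values in $[0,1]$ that equals one on $[0,1]$ and zero on $[2,\infty)$. For small $r$, $\psi$ vanishes on $\Lambda$ and $|\psi\circ f-\psi|\le Cr^N$. Since $\bE\xi=0$, Taylor's theorem gives $|G\psi-\psi|\le C\sigma^2r^{-2}$. Choose $r=\sigma^{2/(N+2)}$ so that these bounds agree. By induction, \Eq{Recursion} gives $w_t\ge\psi-Ctr^N$. Hence $Q(t)\ge cr^d$ for $t\le cr^{-N}$. Now apply \Eq{Iso} and take $N$ large.
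\end{proof}

\section{Range of the Intermediate Exponent}\label{sec:Exponents}

Suppose that $f$ has a trapping integral. We say that the PRS has \textit{intermediate exponent} $\gamma$ if, for small $\sigma$, $P_\sigma(t)\asymp A_\sigma t^{-\gamma}$ on a window $t_\sigma\le t\le\sigma^{-2}$, where the $t_\sigma$ are positive integers with $\sigma^2t_\sigma\to0$. By \Eq{Bounds}, $P_\sigma\asymp\sigma^2$ at the end of the window. This fixes the amplitude, so the definition is equivalent to
\begin{equation}\label{eq:Power}
    P_\sigma(t)\asymp\sigma^2(\sigma^2t)^{-\gamma},\qquad t_\sigma\le t\le\sigma^{-2}.
\end{equation}

\subsection{Geometry of the Trapping Region}

A sum of countably many trapping integrals, with sufficiently small positive weights, is again a trapping integral. Thus there is one, $h_*$, for which $\cR=\{h_*>0\}$ has maximal measure, and every trapping integral vanishes almost everywhere outside $\cR$. We call this invariant set the \textit{trapping region}. It does not depend on the noise.

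\begin{theorem}\label{thm:range}
If the PRS has intermediate exponent $\gamma$, then $\tfrac12\le\gamma<1$, and the symmetric difference of $\cR$ and its translates satisfies
\begin{equation}\label{eq:Rough}
     |\cR\,\triangle\,(\cR+v)|\le C|v|^{2-2\gamma},\qquad|v|\le1 .
\end{equation}
In particular, $\gamma=\tfrac12$ is possible only if $\cR$ has finite perimeter.
\end{theorem}

\begin{proof}
At $t=t_\sigma$, \Eq{Power} and \Eq{Bounds} give $(\sigma^2t_\sigma)^{1/2-\gamma}\ge c$, so $\gamma\ge\tfrac12$. If $\gamma\ge1$, the sum of \Eq{Power} over the window would be unbounded as $\sigma\to0$, whereas $\sum_tP_\sigma(t)\le1/|\Lambda|$.

Fix $\tau\in(0,1]$ and set $t=\lfloor\tau\sigma^{-2}\rfloor$; the constants below do not depend on $\tau$. For small $\sigma$, \Eq{Smooth} and \Eq{Power} give
\[
    \|w_t-w_t(\cdot+v)\|^2\le C\tau^{-\gamma}(\sigma^2+|v|^2).
\]
By the Kolmogorov--Riesz compactness theorem, $w_t$ converges in $L^2$ along a sequence $\sigma\to0$. The limit $h_\tau$ takes values in $[0,1]$, vanishes on $\Lambda$, and satisfies
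\begin{equation}\label{eq:Limit}
    \|h_\tau-h_\tau(\cdot+v)\|^2\le C\tau^{-\gamma}|v|^2 ,
\end{equation}
so $h_\tau\in H^1$. Both $w_t$ and $(Gw_t)\circ f$ dominate $w_{t+1}$ and have integral $Q(t)$, so their $L^1$ distance is at most $2p(t)\to0$. As $G$ tends strongly to the identity, $h_\tau\circ f=h_\tau$. Consequently $h_\tau\le1_\cR$.

Next apply Lemma~\ref{lem:survive} to $\min(1,nh_*)$ at time $t_\sigma$. Letting $\sigma\to0$ and then $n\to\infty$ shows that $\liminf Q(t_\sigma)\ge|\cR|$. By \Eq{Kac} and \Eq{Power}, $Q(t_\sigma)-Q(t)\le C\tau^{1-\gamma}$. Therefore
\[
     \|1_\cR-h_\tau\|^2\le|\cR|-\int h_\tau\le C\tau^{1-\gamma}.
\]
Combining this with \Eq{Limit} for $\tau=|v|^2$ gives \Eq{Rough}. When $\gamma=\tfrac12$, \Eq{Rough} says that $1_\cR$ has bounded variation.
\end{proof}

Thus if the left side of \Eq{Rough} scales as $|v|^\beta$, so that $\beta$ is the uncertainty exponent\cite{Grebogi85} of $\cR$, then $\gamma\ge1-\beta/2$. Analogous relations are known for the heat lost at short times by a fixed set.\cite{Berg94,Miranda07} Since the regular and chaotic regions of typical maps appear to be interwoven as fat fractals,\cite{Umberger85} this offers an explanation for measured exponents that exceed $\tfrac12$.

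\subsection{Many-Island Model}

Every exponent allowed by Theorem~\ref{thm:range} does occur.

\begin{theorem}\label{thm:model}
Let $\Lambda$ be the box \Eq{Box} and let $\tfrac12\le\gamma<1$.
\begin{enumerate}
\item[(a)] There is an area-preserving, piecewise translation of $\bT^2$ for which \Eq{Power} holds with $t_\sigma$ independent of $\sigma$.
\item[(b)] There is an area-preserving, $C^\infty$ diffeomorphism of $\bT^2$, Bernoulli outside its trapping region, whose PRS has intermediate exponent $\gamma$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $\beta=2-2\gamma$ and $\ell=1/25$. If $\beta=1$, let $R=[0,\ell]\times[0,\ell/2]$. Otherwise let $R$ be the stack of thin islands
\[
     R=[0,\ell]\times\bigcup_{j\ge1}[y_{2j+1},y_{2j}],\qquad y_j=\ell\,j^{-\beta/(1-\beta)} .
\]
The spacings $y_j-y_{j+1}$ decrease and are asymptotic to a multiple of $j^{-1/(1-\beta)}$. It follows that the $r$-neighborhood of $\partial R$ has area at most $Cr^\beta$ for every $r>0$. When $\beta<1$, it also follows that the union $R_r$ of the islands with thickness in $[r,2r]$ has area $|R_r|\asymp r^\beta$ for all $r$ below some small $r_1$, and that the gap above each island is thicker than the island.

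Let $f$ be any area-preserving map that is the identity on $R$. Every nonzero Lipschitz function with values in $[0,1]$ that vanishes outside $R$ is then a trapping integral. Denote the contribution of the exterior to $Q(t)$ by
\[
     E_\sigma(t)=\int_{\bT^2\setminus R}w_t ,
\]
which is nonincreasing in $t$. We claim that for $r=\sigma\sqrt t\le1$,
\begin{equation}\label{eq:Model}
     c\,r^\beta-CE_\sigma(\lfloor t/2\rfloor)\le t\,p(t)\le Cr^\beta+2E_\sigma(\lfloor t/2\rfloor).
\end{equation}

For the upper bound, use $h=\min(1,\mathrm{dist}(z,\bT^2\setminus R)/r)$ in Lemma~\ref{lem:survive}. Since $\|h\|^2\ge|R|-Cr^\beta$ and $\|\nabla h\|^2\le Cr^{\beta-2}$, we get $Q(t)\ge|R|-Cr^\beta$. Also $Q(\lfloor t/2\rfloor)\le|R|+E_\sigma(\lfloor t/2\rfloor)$, so the bound follows from \Eq{Dyadic}.

The lower bound is contained in \Eq{Bounds} when $\beta=1$ or $r\ge r_1$. Otherwise use $h=\mathrm{dist}(z,\bT^2\setminus R_r)/r$, for which $\|h\|^2\ge c|R_r|$ and $\|\nabla h\|^2\le|R_r|/r^2$. Lemma~\ref{lem:survive} gives $\int_{R_r}w_t\ge cr^\beta$. For each point of $R_r$, at least one third of the shifts $v=(0,s)$, $0\le s\le3r$, move it out of $R$. Averaging over these shifts and using \Eq{Shift},
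\[
     \frac13\int_{R_r}w_t-E_\sigma(t)\le\frac1{3r}\int_0^{3r}\Delta_t(0,s)\,ds\le\frac{15}{\kappa}\,t\,p(t).
\]
This proves \Eq{Model}. Since $r^\beta/t=\sigma^2(\sigma^2t)^{-\gamma}$, it remains to choose $f$ outside $R$ so that $E_\sigma$ is negligible.

(a) Divide the torus into $N=625$ squares of side $\ell$. Up to null sets, $\Lambda$ is a union of squares, and $R$ lies in a different square. Let $T$ permute the squares in a single cycle by translations. Set $f=\mathrm{id}$ on $R$, $f=T^2$ on $T^{-1}(R)$, and $f=T$ elsewhere. Then $f$ is invertible and area preserving, and an orbit starting outside $R$ reaches $\Lambda$ in fewer than $N$ steps.

Let $\Sigma$ be the union of the grid lines and all translates of $\partial R$ by $\ell\bZ^2$. Off $\Sigma$, $f$ is locally a translation by a vector in $\ell\bZ^2$, so it preserves the distance to $\Sigma$. If $\mathrm{dist}(z_0,\Sigma)>\sigma\sum_{j<N}|\xi_j|$, then for each $n<N$ the point $z_n=f^n(z_0)+\sigma\sum_{j<n}\xi_j$ is in the same square as $f^n(z_0)$. Hence
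\[
     E_\sigma(N)\le C\,\bE\Bigl(\sigma\sum_{j<N}|\xi_j|\Bigr)^\beta\le C\sigma^\beta=Ct^{-\beta/2}r^\beta .
\]
Thus \Eq{Model} implies \Eq{Power} once $t$ exceeds a constant.

(b) The set $M=(0,1)^2\setminus\overline R$ is open, connected and simply connected. By the theorem of Greene and Shiohama,\cite{Greene79} there is an area-preserving diffeomorphism from $M$ to an open disk of the same area. Katok\cite{Katok79} constructed area-preserving, Bernoulli diffeomorphisms of the disk whose difference from the identity vanishes at the boundary, with all of its derivatives, at any prescribed rate. Transport such a map to $M$. If the rate is fast enough, its extension by the identity is a $C^\infty$ diffeomorphism $f$ of $\bT^2$.

By ergodicity on $M$, $E_0(n)\to0$ as $n\to\infty$. For fixed $n$, \Eq{Recursion} and the strong convergence of $G$ show that $E_\sigma(n)\to E_0(n)$ as $\sigma\to0$. By monotonicity, $\delta_\sigma=E_\sigma(\lfloor1/\sigma\rfloor)\to0$. Let $t_\sigma=\lceil\sigma^{-2}\max(2\sigma,\delta_\sigma^{1/\beta})\rceil$. Then $\sigma^2t_\sigma\to0$, and for $t\ge t_\sigma$ we have $E_\sigma(\lfloor t/2\rfloor)\le\delta_\sigma\le\delta_\sigma^{1/2}r^\beta$. Again \Eq{Model} implies \Eq{Power}.

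In both cases almost every orbit outside $R$ reaches $\Lambda$, so $\cR=R$.
\end{proof}

For these models the mean of $|R\,\triangle\,(R+v)|$ over the vertical shifts used above is at least $cr^\beta$. Thus the exponent in \Eq{Rough} cannot be improved.

\section{Conclusions}\label{sec:Conclusions}

We have shown that the slow, noise-induced tail of the PRS follows from volume preservation and the survival of a fixed fraction of phase space. The inequality \Eq{Iso} holds in any dimension and at every time, with explicit constants. For the Harper map it leads to the bounds \Eq{Bounds}, which prove the enhanced stickiness and the exponential cutoff observed by Homan and Meiss,\cite{Homan25} and give their dependence on the noise amplitude.

The random walk exponent $\tfrac12$ is exact for visits to an island bounded by a typical KAM circle. For recurrence to a general region it is only the smallest possible value: the intermediate exponents fill the interval $[\tfrac12,1)$, and a trapping region of infinite perimeter rules out $\tfrac12$. All six exponents fitted to noisy data in Ref.~\onlinecite{Homan25} lie in this interval, although fits over a finite range need not equal an exponent in the sense of \Eq{Power}.

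We have not shown that the Harper map with the box \Eq{Box} follows a single power law between the two bounds in \Eq{Bounds}, nor determined its exponent if it does. Theorem~\ref{thm:range} indicates that this depends on the fine structure of the hierarchy of islands. It would be interesting to measure the uncertainty exponent $\beta$ of the trapping region for this map and to test whether $\gamma=1-\beta/2$, as it is in the many-island model.

\end{document}
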